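\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[The Narkiewicz--\'Sliwa conjecture in rank five]{The Narkiewicz--\'Sliwa conjecture on the Davenport constant fails in rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11P70, 20K01}
\keywords{zero-sum sequences, Davenport constant, Narkiewicz constant, laminar families}

\begin{abstract}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, let $\D(G)$ be its Davenport constant, and let $\D^*(G)=1+\sum_{i=1}^r(n_i-1)$. A conjecture going back to Narkiewicz and \'Sliwa predicts that $\D(G)\le n_1+\ldots+n_r$. G.~Wang recently disproved it by a family of groups of rank eight. We prove that it fails in every rank $r\ge 5$, and that in each of these ranks $\D(G)-\D^*(G)$ can grow linearly with the exponent. In particular, $\D(C_m\oplus C_{3m}^3\oplus C_{6m})\ge 17m-4$ for all $m$. We also show that our construction cannot reach rank four unless the conjectured equality $\D(G)=\D^*(G)$ fails in rank three.
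\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, say $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, so that $r$ is the rank of $G$. A sequence over $G$ is called zero-sum free if none of its nonempty subsequences has sum zero. The Davenport constant $\D(G)$ is the least integer $\ell$ such that no sequence over $G$ of length $\ell$ is zero-sum free. If $G$ is the class group of a number field, then $\D(G)$ is the largest number of prime ideal factors of an irreducible algebraic integer. Background can be found in the survey \cite{Ga-Ge06} and in the monograph \cite{Ge-HK06}.

Taking $n_i-1$ copies of the $i$th element of a basis, one obtains
\[
\D(G)\ge \D^*(G)=1+\sum_{i=1}^r(n_i-1)\,.
\]
Equality holds for $p$-groups and for groups of rank at most two \cite{Ol69a, Ol69b}, and it is conjectured for groups of rank three (see \cite[Conjecture 3.5]{Ga-Ge06}). The first group with strict inequality, $C_2^4\oplus C_6$, was found by Baayen (see \cite{EB69}). Geroldinger and Schneider \cite{Ge-Sc92} gave examples of rank four, namely $C_k\oplus C_n^2\oplus C_{2n}$ with odd integers $k,n\ge 3$ and $k\mid n$. Liu \cite{Li20} constructed groups for which $\D(G)-\D^*(G)$ grows at least logarithmically with the rank.

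The size of this difference in a fixed rank is the subject of a conjecture of Narkiewicz and \'Sliwa \cite{Na-Sl82} from 1982. Let $\mathsf N_1(G)$ be the largest size of an indexed family of nonzero elements of $G$ that has exactly one partition into minimal zero-sum subfamilies. They conjectured that $\mathsf N_1(G)=n_1+\ldots+n_r$. Since $\mathsf N_1(G)\ge \D(G)$ for nontrivial $G$, this contains the following statement (see \cite[Conjecture 3.7]{Ga-Ge06}).

\smallskip
\noindent{\bf Conjecture A. }{\it Every finite abelian group $G$ of rank $r\ge 1$ satisfies
\[
\D(G)\le \D^*(G)+r-1=n_1+\ldots+n_r\,.
\]}

Some support came from a theorem of Girard \cite{Gi18}, which states that $\D(C_m^r)\sim rm$ for fixed $r$ and $m\to\infty$. However, Wang \cite{Wa26} recently disproved Conjecture A. He constructed a family of groups of rank eight along which $\D(G)-\D^*(G)$ is unbounded, and he gave a procedure that increases this difference while keeping the rank fixed. Shortly afterwards, Gao, Geroldinger, Wang, and Zeng \cite{GGWZ26} showed that the formula $\D(C_m^r)=\D^*(C_m^r)$ fails for suitable $r$ whenever $m>1$ is not a prime power. To our knowledge, Conjecture A has remained undecided in the ranks from three to seven. Our main result settles the ranks five, six, and seven.

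\begin{theorem}\label{th1}
Let $r\ge 5$, let $m\ge 2$, and let $G=C_m^{r-4}\oplus C_{3m}^3\oplus C_{6m}$, a group of rank $r$.
\begin{enumerate}
\item $\D(G)\ge \D^*(G)+m$.
\item If $m\ge r$, then $\mathsf N_1(G)\ge \D(G)>n_1+\ldots+n_r$.
\end{enumerate}
Thus Conjecture A fails, and $\D(G)-\D^*(G)$ is unbounded, in every rank $r\ge 5$.
\end{theorem}

For example, $\D(C_5\oplus C_{15}^3\oplus C_{30})\ge 81$, whereas Conjecture A predicts at most $80$. Along the family of rank five, the lower limit of $\D(G)/\D^*(G)$ is at least $17/16$.

In rank six the prime $3$ plays no special role.

\begin{theorem}\label{th2}
Let $m\ge 2$, let $k,n\ge 3$ be odd integers with $k\mid n$, and let $G=C_m^2\oplus C_{km}\oplus C_{nm}^2\oplus C_{2nm}$. Then $\D(G)\ge \D^*(G)+m$.

In particular, for every odd prime $p$, the difference $\D(P\oplus C_2)-\D^*(P\oplus C_2)$ is unbounded as $P$ ranges over the finite abelian $p$-groups of rank six.
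\end{theorem}

For $m=1$, the lower bounds in both theorems are those of Geroldinger and Schneider, and the strategy of enlarging one small example into a family of fixed rank is that of Wang. The difficulty lies in the rank, because a direct dilation of a zero-sum free sequence needs one cyclic summand for each of its distinct terms. We show that terms which are suitably nested sums of other elements need no summand of their own. Call a family of sets {\it laminar} if any two of its members are nested or disjoint. We say that a sequence over $G$ is {\it laminar on $s$ elements} if there are $g_1,\ldots,g_s\in G$ and a laminar family of nonempty subsets of $\{1,\ldots,s\}$ such that every term equals $\sum_{i\in I}g_i$ for some member $I$ of the family. Theorem \ref{th1} comes from a zero-sum free sequence of length $12$ over $C_3^3\oplus C_6$ which has seven distinct terms but is laminar on five elements.

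We do not decide Conjecture A in the ranks three and four. Our last result shows that, if the conjecture for rank three is true, then five elements are the fewest possible for this construction.

\begin{theorem}\label{th3}
Suppose that some finite abelian group $G$ has a zero-sum free sequence of length at least $\D^*(G)$ which is laminar on $s$ elements. Then there is a finite abelian group $H$ of rank at most $s-1$ with $\D(H)>\D^*(H)$. In particular, $s\ge 4$, and if $s=4$, then $H$ has rank three.
\end{theorem}

Section 2 fixes the notation. In Section 3, we describe the subsequence sums of laminar sequences, study their behavior under dilation, and prove Theorem \ref{th3}. Section 4 contains the two constructions and the proofs of Theorems \ref{th1} and \ref{th2}.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and $[a,b]$ stands for the set of integers $x$ with $a\le x\le b$. For $n\in\N$, let $C_n$ be a cyclic group with $n$ elements.

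A {\it sequence} $S=g_1\bdot\ldots\bdot g_\ell$ over an additive abelian group is a finite multiset of its elements. Its length is $|S|=\ell$, and $g^{[t]}$ denotes $t$ copies of $g$. Let
\[
\Sigma_0(S)=\Big\{\sum_{i\in I}g_i\colon I\subset[1,\ell]\Big\}
\]
be the set of all subsequence sums of $S$, the empty sum included. For a finite abelian group $G$, the longest zero-sum free sequences over $G$ have length $\D(G)-1$. Appending $m-1$ copies of a generator of $C_m$ to such a sequence shows that
\begin{equation}\label{eq:sum}
\D(G\oplus C_m)\ge \D(G)+m-1\,.
\end{equation}

Let $s\in\N$ and let $e_1,\ldots,e_s$ be the standard basis of $\Z^s$. For $I\subset[1,s]$, put $e_I=\sum_{i\in I}e_i$. The coordinates of $y\in\Z^s$ are denoted by $y_1,\ldots,y_s$, and we always set $y_0=0$.

By a {\it lattice} we mean a subgroup $\Lambda\subset\Z^s$ of finite index. By the elementary divisor theorem, there are a basis $f_1,\ldots,f_s$ of $\Z^s$ and unique positive integers $d_1\mid\ldots\mid d_s$ such that $d_1f_1,\ldots,d_sf_s$ is a basis of $\Lambda$. We call $(d_1,\ldots,d_s)$ the {\it type} of $\Lambda$. It consists of the invariant factors of $\Z^s/\Lambda$, preceded by as many ones as necessary. We put $\tau(\Lambda)=d_1+\ldots+d_s$, so that
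\begin{equation}\label{eq:star}
\D^*(\Z^s/\Lambda)=\tau(\Lambda)-s+1\,.
\end{equation}
For $m\in\N$, the lattice $m\Lambda$ has type $(md_1,\ldots,md_s)$. Hence
\begin{equation}\label{eq:type}
\Z^s/m\Lambda\cong C_{md_1}\oplus\ldots\oplus C_{md_s}\quad\text{and}\quad \tau(m\Lambda)=m\,\tau(\Lambda)\,.
\end{equation}

\section{On laminar sequences}

We encode a laminar sequence by its multiplicities. The multiplicities of the basis vectors are shifted by one, which makes the problem homogeneous.

\begin{definition}\label{de1}
A {\it weight} on $[1,s]$ is a map $w$ from the nonempty subsets of $[1,s]$ to $\N_0$ such that $\supp(w)=\{I\colon w(I)>0\}$ is laminar and contains all singletons. We put $|w|=\sum_I w(I)$ and
\[
w(i,j)=\sum_{I\colon i\in I,\ j\notin I}w(I)\qquad\text{for } i\in[1,s] \text{ and } j\in[0,s]\setminus\{i\}\,.
\]
Let $S_w$ be the sequence over $\Z^s$ consisting of $w(\{i\})-1$ copies of $e_i$ for each $i\in[1,s]$, and of $w(I)$ copies of $e_I$ for each $I$ with $|I|\ge 2$.
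\end{definition}

Note that $|S_w|=|w|-s$, that $w(i,j)\ge 1$, and that $w(i,0)$ is the total weight of the sets containing $i$.

\begin{lemma}\label{le1}
Let $w$ be a weight on $[1,s]$ and let $y\in\N_0^s$. Then $y\in\Sigma_0(S_w)$ if and only if
\begin{equation}\label{eq:ineq}
y_i-y_j<w(i,j)\qquad\text{for all } i\in[1,s] \text{ and } j\in[0,s]\setminus\{i\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Exactly $w(i,j)-1$ terms $x$ of $S_w$ satisfy $x_i-x_j=1$, and all other terms satisfy $x_i-x_j\le 0$. Hence \eqref{eq:ineq} is necessary.

For the converse, we use induction on $|w|$. If $\supp(w)$ consists of singletons, then $y_i<w(i,0)=w(\{i\})$ for all $i$, and the assertion is clear. Otherwise, choose $I\in\supp(w)$ which is maximal under inclusion and has $|I|\ge 2$. Let $v$ be the weight obtained from $w$ by lowering $w(I)$ by one. Then $S_w=S_v\bdot e_I$. Moreover, $v(i,j)=w(i,j)-1$ if $i\in I$ and $j\notin I$, and $v(i,j)=w(i,j)$ otherwise. We distinguish two cases.

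\smallskip
\noindent{\bf CASE 1.} $y_l=0$ for some $l\in I$.

We claim that $y$ satisfies \eqref{eq:ineq} for $v$. It suffices to consider $i\in I$ and $j\notin I$. If $i=l$, then $y_i-y_j\le 0<v(i,j)$. If $i\ne l$, then every member of $\supp(w)$ which contains $i$ but not $l$ is a proper subset of $I$, and so it does not contain $j$. Therefore
\[
y_i-y_j\le y_i-y_l<w(i,l)\le v(i,j)\,.
\]
By induction, $y\in\Sigma_0(S_v)\subset\Sigma_0(S_w)$.

\smallskip
\noindent{\bf CASE 2.} $y_l\ge 1$ for all $l\in I$.

Then $z=y-e_I\in\N_0^s$, and we claim that $z$ satisfies \eqref{eq:ineq} for $v$. If $i\in I$ and $j\notin I$, then both sides of the inequality drop by one. If $I$ contains both or neither of $i$ and $j$, then both sides are unchanged. Suppose that $i\notin I$ and $j\in I$. By laminarity and the maximality of $I$, no member of $\supp(w)$ contains both $i$ and $j$. Therefore
\[
z_i-z_j\le y_i<w(i,0)=v(i,j)\,.
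\]
By induction, $z\in\Sigma_0(S_v)$, whence $y\in\Sigma_0(S_w)$.
\end{proof}

\begin{definition}\label{de2}
Let $\Lambda\subset\Z^s$ be a lattice. A weight $w$ on $[1,s]$ is {\it $\Lambda$-free} if the image of $S_w$ in $\Z^s/\Lambda$ is zero-sum free. Let $\lambda(\Lambda)$ be the maximum of $|w|$ over all $\Lambda$-free weights $w$.
\end{definition}

The maximum exists, because the weight with empty $S_w$ is $\Lambda$-free and every $\Lambda$-free weight satisfies $|w|-s\le\D(\Z^s/\Lambda)-1$. Together with \eqref{eq:star}, this inequality gives
\begin{equation}\label{eq:excess}
\D(\Z^s/\Lambda)-\D^*(\Z^s/\Lambda)\ge\lambda(\Lambda)-\tau(\Lambda)\,.
\end{equation}
Every nonempty subsequence of $S_w$ has nonzero sum in $\Z^s$. Thus, by Lemma \ref{le1}, {\it $w$ is $\Lambda$-free if and only if no nonzero $y\in\Lambda\cap\N_0^s$ satisfies \eqref{eq:ineq}}. We use this criterion from now on.

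The second half of the next proof uses the standard device of rounding partial sums with a common offset.

\begin{proposition}\label{pr1}
Let $\Lambda\subset\Z^s$ be a lattice and let $m\in\N$. Then $\lambda(m\Lambda)=m\,\lambda(\Lambda)$. In particular, the group $G=\Z^s/m\Lambda$ satisfies
\[
\D(G)-\D^*(G)\ge m\big(\lambda(\Lambda)-\tau(\Lambda)\big)\,.
\]
\end{proposition}

\begin{proof}
Let $w$ be a $\Lambda$-free weight. A vector $my$ satisfies \eqref{eq:ineq} for the weight $mw$ if and only if $y$ satisfies \eqref{eq:ineq} for $w$. Hence $mw$ is $m\Lambda$-free, and $\lambda(m\Lambda)\ge m\,\lambda(\Lambda)$. The last assertion follows from this inequality, \eqref{eq:type}, and \eqref{eq:excess}.

Conversely, let $w$ be an $m\Lambda$-free weight. We construct a weight $v$ such that
\begin{equation}\label{eq:round}
|v|\ge\frac{|w|}{m}\qquad\text{and}\qquad v(i,j)\le\Big\lceil\frac{w(i,j)}{m}\Big\rceil\quad\text{for all } i,j\,.
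\end{equation}
For $I\in\supp(w)$ and $\theta\in[0,m-1]$, put $h(I)=\sum_{J\supsetneq I}w(J)$ and
\[
v_\theta(I)=\Big\lfloor\frac{h(I)+w(I)+\theta}{m}\Big\rfloor-\Big\lfloor\frac{h(I)+\theta}{m}\Big\rfloor\,,
\]
and let $v_\theta$ vanish outside $\supp(w)$. We use the notation of Definition \ref{de1} for $v_\theta$, although it may vanish on some singletons. Since $\sum_{\theta=0}^{m-1}\lfloor(a+\theta)/m\rfloor=a$ for all $a\in\Z$, we have $\sum_\theta v_\theta=w$. Hence we can choose $\theta$ such that $v=v_\theta$ satisfies $|v|\ge|w|/m$.

The members of $\supp(w)$ containing a given $i$ form a chain $\{i\}=I_1\subsetneq\ldots\subsetneq I_t$, and $h(I_a)=h(I_{a+1})+w(I_{a+1})$ for $a\in[1,t-1]$. Those not containing $j$ are $I_1,\ldots,I_u$ for some $u\in[1,t]$. The sum defining $v(i,j)$ therefore telescopes, and
\[
v(i,j)=\Big\lfloor\frac{h(I_u)+w(i,j)+\theta}{m}\Big\rfloor-\Big\lfloor\frac{h(I_u)+\theta}{m}\Big\rfloor\le\Big\lceil\frac{w(i,j)}{m}\Big\rceil\,.
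\]
Thus \eqref{eq:round} holds.

Suppose that $v(\{i\})=0$ for some $i$. If some set containing $i$ has a positive $v$-value, we lower the value of the smallest such set $I$ by one. In any case, we then raise $v(\{i\})$ to one. This does not decrease $|v|$, and it does not increase $v(i',j)$ for $i'\ne i$. If $I$ exists and $j\notin I$, then $v(i,j)$ is unchanged. Otherwise $v(i,j)$ becomes $1\le\lceil w(i,j)/m\rceil$. So \eqref{eq:round} is preserved, and after at most $s$ such steps $v$ is a weight.

Assume that a nonzero $y\in\Lambda\cap\N_0^s$ satisfies \eqref{eq:ineq} for $v$. Then
\[
y_i-y_j\le\Big\lceil\frac{w(i,j)}{m}\Big\rceil-1<\frac{w(i,j)}{m}\quad\text{for all } i,j\,,
\]
so that $my\in m\Lambda$ satisfies \eqref{eq:ineq} for $w$, a contradiction. Hence $v$ is $\Lambda$-free, and $|w|\le m|v|\le m\,\lambda(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $S$ be the given sequence, and let $g_1,\ldots,g_s\in G$ be elements on which it is laminar. Let $\Lambda$ be the kernel of the homomorphism $\Z^s\to G$ with $e_i\mapsto g_i$. Then $S$ is the image of $S_w$ for some $\Lambda$-free weight $w$. Since $\Z^s/\Lambda$ is isomorphic to a subgroup of $G$, we have $\D^*(\Z^s/\Lambda)\le\D^*(G)$. It follows by \eqref{eq:star} that
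\[
\lambda(\Lambda)\ge|w|=|S|+s\ge\D^*(\Z^s/\Lambda)+s>\tau(\Lambda)\,.
\]
Let $(d_1,\ldots,d_s)$ be the type of $\Lambda$. Then $\Lambda=d_1\Lambda_0$ for a lattice $\Lambda_0$ of type $(1,d_2/d_1,\ldots,d_s/d_1)$, and $H=\Z^s/\Lambda_0$ has rank at most $s-1$. Proposition \ref{pr1} and \eqref{eq:type} imply $\lambda(\Lambda_0)>\tau(\Lambda_0)$, whence $\D(H)>\D^*(H)$ by \eqref{eq:excess}. The remaining assertions follow because $\D=\D^*$ for groups of rank at most two \cite{Ol69b}.
\end{proof}

\section{On groups of rank five and six}

By Proposition \ref{pr1}, it remains to find lattices $\Lambda$ in $\Z^5$ and in $\Z^6$ with $\lambda(\Lambda)>\tau(\Lambda)$.

\begin{lemma}\label{le2}
Let $\Lambda$ be the set of all $y\in\Z^5$ such that
\begin{equation}\label{eq:five}
y_1\equiv-y_2\equiv y_3\equiv-y_4\equiv y_5\pmod 3
\end{equation}
and $y_1+y_3+y_4+y_5$ is even. Then $\Lambda$ is a lattice of type $(1,3,3,3,6)$, and $\lambda(\Lambda)\ge 17=\tau(\Lambda)+1$.
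\end{lemma}

\begin{proof}
The vectors
\[
f_1=e_1-e_2+e_3-e_4+e_5,\quad f_2=e_2,\quad f_3=e_3-e_1,\quad f_4=e_4-e_1,\quad f_5=e_1
\]
form a basis of $\Z^5$. Let $y=\sum_{i=1}^5c_if_i$. Condition \eqref{eq:five} says that $y\in\Z f_1+3\Z^5$, that is, $3$ divides $c_2,\ldots,c_5$. Moreover, $y_1+y_3+y_4+y_5=2c_1+c_5$. Hence $f_1,3f_2,3f_3,3f_4,6f_5$ is a basis of $\Lambda$.

Let $w$ be the weight whose nonzero values are
\[
\begin{array}{c|ccccccc}
I&\{1\}&\{2\}&\{3\}&\{4\}&\{5\}&\{1,2\}&\{1,2,3,4\}\\ \hline
w(I)&2&2&3&3&3&2&2
\end{array}
\]
Then $|w|=17$. Let $y\in\N_0^5$ be nonzero and satisfy \eqref{eq:ineq} and \eqref{eq:five}. We have to show that $y_1+y_3+y_4+y_5$ is odd. For all $a\in\{1,2\}$ and $b\in\{3,4\}$, the inequalities \eqref{eq:ineq} give
\begin{gather*}
y_a\le 5,\qquad y_b\le 4,\qquad y_5\le 2,\\
|y_1-y_2|\le 1,\qquad |y_3-y_4|\le 2,\qquad y_a-3\le y_b\le y_a+2\,.
\end{gather*}
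Since $3\mid y_1+y_2$, there are only six possibilities for $(y_1,y_2)$, listed in the first column of the table below. The second column gives the resulting range of $y_3$ and $y_4$. The third column then follows from \eqref{eq:five}, $y_5\le 2$, and $|y_3-y_4|\le 2$.
\[
\begin{array}{c|c|c|c}
(y_1,y_2)&\text{range of } y_3,y_4&(y_3,y_4,y_5)&y_1+y_3+y_4+y_5\\ \hline
(0,0)&[0,2]&(0,0,0)&0\\
(1,2)&[0,3]&(1,2,1)&5\\
(2,1)&[0,3]&(2,1,2)&7\\
(3,3)&[0,4]&(0,0,0)\text{ or }(3,3,0)&3\text{ or }9\\
(4,5)&[2,4]&(4,2,1)&11\\
(5,4)&[2,4]&(2,4,2)&13
\end{array}
\]
The first row is excluded by $y\ne 0$, and in every other row the sum is odd. Hence $w$ is $\Lambda$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
1. Let $\Lambda$ be the lattice of Lemma \ref{le2}. By \eqref{eq:type}, we have $\Z^5/m\Lambda\cong C_m\oplus C_{3m}^3\oplus C_{6m}$, and Proposition \ref{pr1} gives the assertion for $r=5$. Each further summand $C_m$ increases $\D^*$ by exactly $m-1$, and by \eqref{eq:sum} it increases $\D$ by at least $m-1$. Hence the assertion holds for all $r\ge 5$.

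\smallskip
2. If $m\ge r$, then 1. yields $\D(G)\ge\D^*(G)+r=n_1+\ldots+n_r+1$. Appending the negative of its sum to a longest zero-sum free sequence gives a minimal zero-sum sequence of $\D(G)$ nonzero terms. Its only partition into minimal zero-sum subfamilies is the trivial one, whence $\mathsf N_1(G)\ge\D(G)$.
\end{proof}

\begin{remark}
The sequence obtained in rank five is explicit. Let $f_1,\ldots,f_5$ now denote a basis of $C_m\oplus C_{3m}^3\oplus C_{6m}$ with orders $m,3m,3m,3m,6m$. The image of $S_{mw}$ is the zero-sum free sequence
\begin{align*}
&f_2^{[2m-1]}\bdot f_5^{[2m-1]}\bdot(f_2+f_5)^{[2m]}\bdot(f_3+f_5)^{[3m-1]}\bdot(f_4+f_5)^{[3m-1]}\\
&\qquad\bdot(f_2+f_3+f_4+3f_5)^{[2m]}\bdot(f_1+f_2-f_3+f_4-f_5)^{[3m-1]}
\end{align*}
of length $17m-5$.
\end{remark}

\begin{lemma}\label{le3}
Let $k,n\ge 3$ be odd integers with $k\mid n$. Then there is a lattice $\Lambda\subset\Z^6$ of type $(1,1,k,n,n,2n)$ with $\lambda(\Lambda)\ge\tau(\Lambda)+1$.
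\end{lemma}

\begin{proof}
Put $h=(n+1)/2$. Let $\Lambda$ be the set of all $y\in\Z^6$ such that
\begin{equation}\label{eq:six}
\begin{aligned}
y_3+y_1+y_2&\equiv 0\pmod k\,, &\qquad y_4+y_1+hy_2&\equiv 0\pmod n\,,\\
y_5+hy_1+y_2&\equiv 0\pmod n\,, &\qquad y_6+hy_1+hy_2&\equiv 0\pmod n\,,
\end{aligned}
\end{equation}
and $y_1+\ldots+y_6$ is even. The four linear forms in \eqref{eq:six} map $\Z^6$ onto $C_k\oplus C_n^3$, and the coordinate sum maps $\Z^6$ onto $C_2$. These two groups have coprime orders, whence
\[
\Z^6/\Lambda\cong C_k\oplus C_n^3\oplus C_2\cong C_k\oplus C_n^2\oplus C_{2n}\,.
\]
Thus $\Lambda$ has the required type, and $\tau(\Lambda)=4n+k+2$.

Let $w$ be the weight whose nonzero values are
\[
\begin{array}{c|ccccccc}
I&\{1\}&\{2\}&\{3\}&\{4\}&\{5\}&\{6\}&\{4,5,6\}\\ \hline
w(I)&2&2&k&n&n&n&n-1
\end{array}
\]
Then $|w|=4n+k+3$. Let $y\in\N_0^6$ be nonzero and satisfy \eqref{eq:ineq} and \eqref{eq:six}. By \eqref{eq:ineq}, we have $y_1,y_2\le 1$, $y_3\le k-1$, and $y_4,y_5,y_6\le 2n-2$. Moreover, any two of $y_4,y_5,y_6$ differ by less than $n$, so they are equal as soon as they are congruent modulo $n$. Using $2h\equiv 1\pmod n$, we obtain the following from \eqref{eq:six}.
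\begin{itemize}
\item If $(y_1,y_2)=(0,0)$, then $y_3=0$ and, since $y\ne0$, $y_4=y_5=y_6=n$.
\item If $(y_1,y_2)=(1,0)$, then $y_3=k-1$, $y_4=n-1$, and $y_5=y_6$.
\item If $(y_1,y_2)=(0,1)$, then $y_3=k-1$, $y_5=n-1$, and $y_4=y_6$.
\item If $(y_1,y_2)=(1,1)$, then $y_3=k-2$, $y_6=n-1$, and $y_4=y_5$.
\end{itemize}
As $k$ and $n$ are odd, $y_1+\ldots+y_6$ is odd in all four cases. Hence $w$ is $\Lambda$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\Lambda$ be the lattice of Lemma \ref{le3}. Then $G\cong\Z^6/m\Lambda$ by \eqref{eq:type}, and Proposition \ref{pr1} gives $\D(G)\ge\D^*(G)+m$. For the last assertion, take $k=n=p$ and $m=p^a$ with $a\in\N$. Then $G\cong P\oplus C_2$ with $P=C_{p^a}^2\oplus C_{p^{a+1}}^4$, and $\D(G)-\D^*(G)\ge p^a$.
\end{proof}

\end{document}
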